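# A short proof of Serre's estimate on hard-sphere collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serre proved that for $N$ hard spheres in $\mathbb R^n$ with root mean square velocity $\bar v$, the velocity jumps $v\to v'$ satisfy
$$\sum\big(\bar v\,|v'-v|+|v\wedge v'|\big)\le c_nN^2\bar v^2 .$$
His proof uses compensated integrability and Minkowski's existence theorem for polytopes. We give a short elementary proof, which yields $c_n=4\sqrt2$ in every dimension. It rests on one fact: the distance between two uniformly moving points is a convex function of time. We apply this fact with an arbitrary direction of space-time in the role of time, and then average over the direction.

## 1. Introduction

### The setting

Consider $N$ balls of unit mass and radius $a>0$ in $\mathbb R^n$, $n\ge1$, with disjoint interiors, centres $y_i(t)$ and velocities $v_i(t)$. They move freely between elastic collisions. As in [1], we make the generic assumptions that there are finitely many collisions in each bounded time interval and that all collisions are binary. Disjoint pairs may collide at the same instant. Time may range over $(0,\infty)$ or over $\mathbb R$.

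When balls $i$ and $j$ collide, their outgoing velocities $v_i',v_j'$ satisfy
$$
v_i'-v_i=v_j-v_j'=\lambda\,(y_i-y_j),\qquad \lambda>0. \tag{1}
$$
The equalities express conservation of momentum and absence of friction. The coefficient $\lambda$ is positive because $(v_i-v_j)\cdot(y_i-y_j)$ passes from a negative to a positive value, and its jump is $2\lambda|y_i-y_j|^2$. Energy is conserved, so the root mean square velocity
$$
\bar v=\Big(\frac1N\sum_i|v_i|^2\Big)^{1/2}
$$
is constant.

Each collision produces two *kinks*, one in each trajectory. At a kink we write $v$ and $v'$ for the incoming and outgoing velocities of the ball concerned. As usual, $|U\wedge W|^2=|U|^2|W|^2-(U\cdot W)^2$.

**Theorem.** *In every dimension,*
$$
\sum_{\rm kinks}\sqrt{\bar v^2|v'-v|^2+|v\wedge v'|^2}\ \le\ 4N^2\bar v^2. \tag{2}
$$
*Consequently,*
$$
\sum_{\rm kinks}\big(\bar v\,|v'-v|+|v\wedge v'|\big)\ \le\ 4\sqrt2\,N^2\bar v^2. \tag{3}
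$$

### Previous results

The total number of collisions is finite (Vaserstein [5]), and at most $(32N^{3/2})^{N^2}$ (Burago, Ferleger and Kononenko [6]). It can be exponentially large in $N$ (Burago and Ivanov [7]; in the plane, Qiu [8]). Burago and Ivanov suggested that when there are very many collisions, most of them exchange almost no momentum.

Serre confirmed this. After a weaker estimate in [2], he proved (3) with an unspecified dimensional constant $c_n$ in place of $4\sqrt2$ [1, Theorem 1.1]. We know of no other proof in the literature. He encodes the motion as a divergence-free tensor carried by a graph in space-time, and then uses:

- the compensated integrability inequality of [3, 4], which rests on optimal transport and the Monge–Ampère equation;
- Minkowski's existence theorem and a smoothing argument, to extend that inequality by "determinantal masses" at the vertices;
- explicit formulas for these masses in the plane and for direct sums;
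- an auxiliary tensor at each kink, whose weights are optimized by $\ell^p$ duality.

### What is new

We keep Serre's graph and replace all four ingredients by one elementary lemma. The proof, in Sections 2 and 3, uses no outside result. It also gives an explicit constant that does not depend on the dimension.

The idea is as follows. Along the motion, $\sum_{i<j}|y_i-y_j|$ is convex in $t$, and the jumps of its derivative control $\sum|v'-v|$. Combined with $|v|\le\sqrt N\,\bar v$, this gives only $O(N^{5/2}\bar v^2)$ for the wedge term. However, the convexity depends only on a balancing condition at the vertices of the graph, and that condition has no preferred direction. So we may take any direction as time. The graph then describes point masses that merge and split, and the same convexity holds. Averaging over all directions gives both terms of (3) at once.

Several of the ingredients have antecedents. The derivative of a sum of mutual distances is the particle analogue of the interaction Morawetz functional [9], and is related to the one-dimensional functionals of Glimm [10] and Bony [11]. Yu [12] treats coordinate directions as time in order to count the vertices of tropical curves, using a different argument based on path decompositions. For networks in the plane, a bound like our lemma follows from the classical duality between tropical curves and subdivisions of a convex polygon [13].

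## 2. A lemma on balanced networks

A *network* in $\mathbb R^d$, $d\ge2$, consists of finitely many points, called *vertices*, and finitely many *edges*. Each edge is either a segment joining two vertices or a ray issuing from a vertex, and it has a positive *weight*. The network is *balanced* if at each vertex $p$:

- **(a)** exactly three edges contain $p$, and $p$ is an endpoint of each of them;
- **(b)** the three vectors that point from $p$ along these edges, with lengths equal to the weights, sum to zero.

Edges may meet away from the vertices. We put $A(p)=|U\wedge W|$, where $U,W$ are any two of the three vectors at $p$. By (b), the choice does not matter.

**Lemma.** *If the rays of a balanced network have total weight $R$, then*
$$\sum_pA(p)\le \tfrac12R^2 .$$

**Proof.** For a unit vector $\ell\in\mathbb R^d$, put
$$
[U,W]_\ell=(\ell\cdot W)\,U-(\ell\cdot U)\,W .
$$
This bracket is bilinear and antisymmetric. Hence, by (b), the number $A_\ell(p)=\big|[U,W]_\ell\big|$ is also the same for any two of the three vectors at $p$.

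*Step 1: a monotone quantity.* Fix $\ell$ orthogonal to no edge and to no difference of two distinct vertices. Almost every $\ell$ qualifies. Call $\ell\cdot x$ the *height* of a point $x$.

For an edge $e$, let $U_e$ be the vector parallel to $e$ whose length is the weight of $e$, oriented so that $m_e:=\ell\cdot U_e>0$. Let $x_e(s)$ be the point of height $s$ on the line containing $e$, so that $dx_e/ds=U_e/m_e$. For two distinct edges $e,f$, put
$$
\varphi_{ef}(s)=m_em_f\,|x_e(s)-x_f(s)| .
$$
This is the norm of an affine function of $s$ whose derivative is $m_fU_e-m_eU_f=[U_e,U_f]_\ell$. So $\varphi_{ef}$ is convex, and its right derivative satisfies
$$
|\varphi_{ef}'|\le\big|[U_e,U_f]_\ell\big|. \tag{4}
$$
When $s$ is not the height of a vertex, define
$$
B(s)=\sum_{\{e,f\}}\varphi_{ef}'(s),
$$
where the sum runs over unordered pairs of distinct edges that both contain a point of height $s$. By convexity, $B$ is nondecreasing on every interval that contains no vertex height.

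*Step 2: at the height $s_0$ of a vertex $p$, the function $B$ jumps up by at least $A_\ell(p)$.* By (b), two of the edges at $p$, say $e$ and $f$, lie on one side of the height $s_0$. The third edge $g$ lies on the other side, and
$$U_g=U_e+U_f.$$
Call any other edge that reaches the height $s_0$ a *spectator*. Since $p$ is the only vertex at this height, a spectator is present on both sides of $s_0$. Near $s_0$, three kinds of pairs contribute to $B$.

- **Two spectators.** The jump is nonnegative, by convexity.

- **A spectator $h$ and an edge at $p$.** By (a), $x_h(s_0)\neq p$, so $\varphi_{eh},\varphi_{fh},\varphi_{gh}$ are smooth near $s_0$. If $\nu$ is the unit vector along $p-x_h(s_0)$, then
$$
\varphi_{eh}'(s_0)+\varphi_{fh}'(s_0)=\nu\cdot[U_e+U_f,U_h]_\ell=\nu\cdot[U_g,U_h]_\ell=\varphi_{gh}'(s_0).
$$
So these pairs together produce no jump.

- **The pair $\{e,f\}$.** Here $\varphi_{ef}(s)=A_\ell(p)\,|s-s_0|$. If $e,f$ lie above $p$, a term $+A_\ell(p)$ appears in $B$. If they lie below $p$, a term $-A_\ell(p)$ disappears. In both cases the jump is $A_\ell(p)$.

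This proves the claim.

For large $s$, the edges reaching height $s$ are the upward rays, and those reaching height $-s$ are the downward rays. Steps 1 and 2, together with (4), therefore give
$$
\sum_pA_\ell(p)\ \le\ B(s)-B(-s)\ \le\sum_{\substack{\text{pairs of rays }\{e,f\},\\ \text{both up or both down}}}\big|[U_e,U_f]_\ell\big| . \tag{5}
$$

*Step 3: average over $\ell$.* If $\pi$ is the orthogonal projection onto a two-dimensional subspace containing $U$ and $W$, then
$$
\big|[U,W]_\ell\big|=|U\wedge W|\,|\pi\ell| .
$$
This is clear when $U,W$ are orthonormal, and the general case follows by bilinearity and antisymmetry. By rotation invariance, the mean of $|\pi\ell|$ over the unit sphere is a number $\kappa>0$ that does not depend on the subspace.

Enlarge the last sum in (5) to all pairs of rays, and note that its terms do not depend on the orientations of the $U_e$. Averaging over $\ell$ and dividing by $\kappa$, we obtain
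$$
\sum_pA(p)\ \le\sum_{\text{pairs of rays}}|U_e\wedge U_f|\ \le\sum_{\text{pairs of rays}}|U_e|\,|U_f|\ \le\ \tfrac12R^2. \qquad\blacksquare
$$

## 3. Proof of the theorem

We may assume $\bar v>0$, since otherwise there are no collisions. Fix times $t_-<t_+$ at which no collision occurs. It suffices to prove (2) for the finitely many kinks between these times.

Discard the balls that have no collision in $[t_-,t_+]$. Outside this interval, let the remaining centres move freely with velocities $v_i(t_\pm)$, ignoring all collisions. Following [1], define a network in $\mathbb R^{1+n}$:

- The vertices are the kinks of the polygonal lines $t\mapsto(\bar vt,\,y_i(t))$.
- Each straight piece of these lines is an edge. If the velocity on it is $v$, its direction is $V=(\bar v,v)$, and we give it the weight $|V|$.
- The two kinks $p_i,p_j$ of each collision are joined by an edge of weight $|v_i'-v_i|=|v_j'-v_j|$. Serre calls this edge a *colliton*.

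*Condition (a).* At a time $t\in(t_-,t_+)$, the network consists of centres of balls and of segments joining the centres of colliding pairs. Each such segment lies in the union of the two closed balls concerned. The centre of a ball belongs to no other ball, and collisions are binary. So a kink lies only on its incoming edge, its outgoing edge and its own colliton.

*Condition (b).* At $p_i$, the two trajectory edges give the vectors $-V=-(\bar v,v_i)$ and $V'=(\bar v,v_i')$. By (1),
$$
V-V'=(0,\,v_i-v_i')=\lambda\,(p_j-p_i),\qquad\lambda>0 .
$$
This vector points from $p_i$ along the colliton, and its length is the weight of the colliton. It is therefore the third vector at $p_i$, and the three vectors sum to zero. The same holds at $p_j$, since (1) is symmetric in $i$ and $j$.

The network is thus balanced. At each kink,
$$
A(p)^2=(\bar v^2+|v|^2)(\bar v^2+|v'|^2)-(\bar v^2+v\cdot v')^2=\bar v^2|v'-v|^2+|v\wedge v'|^2 .
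$$
Each remaining ball contributes one past ray and one future ray. By the Cauchy–Schwarz inequality and conservation of energy,
$$
R\le\sum_\pm\sum_{i=1}^N\sqrt{\bar v^2+|v_i(t_\pm)|^2}\le2\sqrt{N\cdot2N\bar v^2}=2\sqrt2\,N\bar v .
$$
The lemma now gives (2). Inequality (3) follows from $\alpha+\beta\le\sqrt2\,\sqrt{\alpha^2+\beta^2}$. $\blacksquare$

## 4. Two by-products

**A sharp bound on the velocity jumps.** Apply (5) to the network of Section 3, and let $\ell$ tend to $\ell_0=(1,0,\dots,0)$ through directions allowed in Step 1. For $\ell$ near $\ell_0$, the upward rays are the future rays and the downward rays are the past rays. Moreover, $\big|[(\bar v,u),(\bar v,u')]_{\ell_0}\big|=\bar v\,|u-u'|$. In the limit we get
$$
\sum_{\text{kinks in }(t_-,t_+)}|v'-v|\ \le\ \sum_\pm\sum_{i<j}|v_i(t_\pm)-v_j(t_\pm)| . \tag{6}
$$
Let $\sigma$ be the standard deviation of the velocities, which is a constant of the motion. Since $\sum_{i<j}|v_i-v_j|^2=N^2\sigma^2$, the Cauchy–Schwarz inequality gives Serre's Galilean-invariant estimate in the explicit form
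$$
\sum_{\rm kinks}|v'-v|\le\sqrt2\,N^2\sigma .
$$
In particular, at most $N^2/(\sqrt2\,\varepsilon)$ collisions have $|v'-v|\ge\varepsilon\sigma$.

Equality holds in (6) for Serre's example. There $N=2k$ balls lie on a line, the left $k$ with velocity $+1$ and the right $k$ with velocity $-1$. There are $k^2$ collisions, and both sides of (6) equal $N^2$ once $(t_-,t_+)$ contains them all. The same example shows that the constant in (3) cannot be less than $1$.

**Unequal balls and inelastic collisions.** Let the balls have arbitrary positive radii and masses $\mu_i$, with total mass $M$. Keep the assumption that collisions are binary and locally finite in time. Replace (1) by
$$\mu_i(v_i'-v_i)=\mu_j(v_j-v_j')=\lambda(y_i-y_j),\qquad\lambda>0,$$
and let $\bar v$ be any constant such that $\sum_i\mu_i|v_i|^2\le M\bar v^2$ at all times.

Give the trajectory edges of ball $i$ the weights $\mu_i|V|$, and its collitons the weights $\mu_i|v_i'-v_i|$. Conditions (a) and (b) hold as in Section 3. At a kink of a ball of mass $\mu$, the quantity $A(p)$ is multiplied by $\mu^2$, and now $R\le2\sqrt2\,M\bar v$. The lemma gives
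$$
\sum_{\rm kinks}\mu^2\sqrt{\bar v^2|v'-v|^2+|v\wedge v'|^2}\ \le\ 4M^2\bar v^2 .
$$
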